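\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\tilde v}\newcommand{\tu}{\tilde u}
\newcommand{\tf}{\tilde\Phi}\newcommand{\tE}{\tilde E}
\newcommand{\tP}{\tilde P}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\fa}{\mathfrak a}
\newcommand{\sD}{\mathsf D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Oscillatory ion-acoustic shocks]{Stability of oscillatory ion-acoustic shocks for the Navier--Stokes--Poisson system}
\author{Claude}
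\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak shocks of the one-dimensional isothermal Navier--Stokes--Poisson system with Boltzmann electrons. For strength $\delta$, viscosity $\mu$ and Debye length $\lambda_D$, the shape of the shock is governed by $\nu=\delta\lambda_D^2/\mu^2$, and oscillations appear when $\nu$ exceeds $1/4$. For every $R>0$ we prove that all sufficiently weak shocks with $\nu\le R$ have a profile which is orbitally asymptotically stable under small $H^2$ perturbations. No condition on the mass or on the spatial decay of the perturbation is imposed. The proof uses a weighted relative entropy with a shift, to which we add the electric energy and a localized nonlocal quadratic form built from the Korteweg--de Vries--Burgers limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the isothermal Navier--Stokes--Poisson (NSP) system for ions, with the electron density given by the Boltzmann relation. In Lagrangian mass coordinates, the specific volume $v>0$, the velocity $u$ and the electric potential $\Phi$ satisfy
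\begin{equation}\label{eq:NSP}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+\Big(\frac Tv\Big)_x=\mu\Big(\frac{u_x}{v}\Big)_x+\frac{\Phi_x}{v},\\
&\lambda_D^2\Big(\frac{\Phi_x}{v}\Big)_x=1-ve^{-\Phi},
\end{aligned}\right.
\end{equation}
for $t\ge0$, $x\in\R$. The ion temperature $T$, the viscosity $\mu$ and the Debye length $\lambda_D$ are positive constants.

A shock profile is a solution $(v^S,u^S,\Phi^S)(x-\sigma t)$ joining two quasineutral constant states. Put $c=\sqrt{T+1}$. By reflection, Galilean invariance and a scaling of the density, a Lax shock of strength $\delta>0$ may be taken to have
\begin{equation}\label{eq:ends}
(v,u,\Phi)_-=(1,0,0),\quad
(v,u,\Phi)_+=\big(1+\delta,-\sigma\delta,\log(1+\delta)\big),\quad
\sigma=\frac{c}{\sqrt{1+\delta}}.
\end{equation}
Charge separation acts as dispersion, and its size relative to viscosity is measured by
\[
\nu=\frac{\delta\lambda_D^2}{\mu^2}.
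\]
For small $\delta$ the expected shape is that of the Korteweg--de Vries--Burgers (KdVB) front $\varphi=\varphi_\nu$,
\begin{equation}\label{eq:front}
\frac\nu c\varphi''=\varphi'+\frac c2(\varphi^2-1),\qquad \varphi(\pm\infty)=\pm1 .
\end{equation}
This front exists for every $\nu\ge0$, is unique up to translation, and is monotone exactly when $\nu\le1/4$ \cite{BS}. For large $\nu$ it is a solitary wave followed by a long, weakly damped wave train. This is the classical picture of an ion-acoustic shock in a weakly dissipative plasma, due to Sagdeev \cite{Sag}; see also Grad and Hu \cite{GH}.

Duan, Liu and Zhang \cite{DLZ} constructed weak profiles of \eqref{eq:NSP}, justified the KdVB approximation for small $\nu$, and proved stability for perturbations of zero mass. Kang, Kwon and Shim \cite{KKS} removed the mass condition, using the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV,KVW}. Shim studied spectral stability \cite{Shim1} and composite waves \cite{Shim2}. Duan and Li \cite{DL} treated the system with heat conduction; for that system see also \cite{LY,BSX}. In \cite{DLZ,KKS,DL} the stability theorem is proved for $\delta$ small in terms of $\mu$ and $\lambda_D$. Then $\nu$ is small and the profile is monotone, and the proofs depend on this. We know of no stability result for an oscillatory ion-acoustic shock.

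Oscillations are a serious obstacle already for the KdVB equation. Pego \cite{Pego} proved stability of monotone fronts, and Howard and Zumbrun \cite{HZ} reduced nonlinear stability to a spectral condition. Among oscillatory fronts, Chen, Eun, Kang and Shen \cite{CEKS} obtained $L^2$ contraction for $1/4<\nu<1/2$. Barker, Bronski, Hur and Yang \cite{BBHY} gave a computer-assisted proof for $0.2533\le\nu\le3.9$. Their computations indicate that their $L^2$ criterion fails beyond $\nu\approx4.1$, although simulations \cite{CG} suggest that the fronts remain stable. For higher power nonlinearities, weakly damped fronts can be unstable \cite{PSW}.

Our goal is to prove the stability of weak shocks of \eqref{eq:NSP} for arbitrarily large $\nu$. The first result provides the profiles.

\begin{theorem}[Existence]\label{thm:ex}
Fix $T,R>0$. There are $\delta_*,b_1>0$ such that, whenever $0<\delta\le\delta_*$ and $\nu\le R$, system \eqref{eq:NSP} has a smooth shock profile with end states \eqref{eq:ends}, of the form
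\[
v^S(x)=1+\delta V(\delta x/\mu),\qquad u^S=-\sigma(v^S-1),\qquad \Phi^S(x)=\delta\Psi(\delta x/\mu).
\]
The functions $V,\Psi$ depend only on $T,\delta,\nu$. Let $(\delta,\nu)\to(0,\nu_0)$ with $\nu_0\in[0,R]$, and put $V_0=(1+\varphi_{\nu_0})/2$. Then, after translating the profiles,
\begin{equation}\label{eq:conv}
\sup_\xi\Big(|f-V_0|+e^{b_1|\xi|}\sum_{j=1}^4|\partial_\xi^j(f-V_0)|\Big)\longrightarrow0
\qquad\text{for } f=V \text{ and } f=\Psi.
\end{equation}
In particular, for fixed $\nu>1/4$ and small $\delta$, the profile is not monotone.
\end{theorem}

The second result is the main one.

\begin{theorem}[Stability]\label{thm:st}
Fix $T,R>0$. After decreasing $\delta_*=\delta_*(T,R)$, the following holds for all $\mu,\lambda_D,\delta>0$ with
\[
\delta\le\delta_*,\qquad \delta\lambda_D^2\le R\mu^2 .
\]
There are $\varepsilon_0,C_*>0$ such that, if
\[
I_0:=\|(v_{\rm in}-v^S,u_{\rm in}-u^S)\|_{H^2}\le\varepsilon_0,
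\]
then \eqref{eq:NSP} has a unique global strong solution with data $(v_{\rm in},u_{\rm in})$. Moreover, there is a $C^1$ shift $X(t)$ with $X(0)=0$ for which
\[
(\tv,\tu,\tf)(t,\cdot)=(v,u,\Phi)(t,\cdot+\sigma t+X(t))-(v^S,u^S,\Phi^S)
\]
satisfies
\[
\sup_{t\ge0}\big(\|(\tv,\tu)(t)\|_{H^2}+\|\tf(t)\|_{H^3}\big)\le C_*I_0,\qquad
\lim_{t\to\infty}\big(\|(\tv,\tu,\tf)(t)\|_{L^\infty}+|\dot X(t)|\big)=0 .
\]
\end{theorem}

For fixed $\mu$ and $\lambda_D$ the theorem covers the small-amplitude regime of \cite{KKS}. The admissible strength is also uniform in the quasineutral limit $\lambda_D/\mu\to0$. Since $R$ is arbitrary, the theorem includes shocks with any prescribed number of oscillations of size comparable to the jump.

\begin{remark}
The threshold $\delta_*$ depends on $R$, and $\varepsilon_0,C_*$ depend on all the parameters. We make no claim for $\nu\to\infty$ at fixed strength, for $T=0$, or for the heat-conducting system.
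\end{remark}

We now describe the difficulties and the strategy. We follow the scheme of Duan and Li \cite{DL}, which builds on \cite{DLZ,KKS}. The Poisson equation turns the electric force into a flux, and the profile equation reduces to a scalar one. The relative entropy is completed by the electric energy. A monotone weight controls the transversal wave, and a shift removes the translation mode. What remains is a quadratic form in one scalar unknown, whose coefficients must be identified sharply. In \cite{DL} this form is estimated by a Poincar\'e inequality in the variable $y=(v^S-v_-)/\delta$.

For an oscillatory shock this change of variable is unavailable, and the criterion of \cite{BBHY} indicates that the form has no sign for large $\nu$. We therefore add one more term to the entropy, a \emph{corrector} $\Omega(r,r)$, where $r$ is the Riemann invariant of the shock family. It is chosen so that $\|r\|_{L^2}^2+\Omega(r,r)$ is a strict Lyapunov functional for the linearized KdVB flow with shift. The essential point is that $\Omega$ can be made both exponentially localized and smoothing. Localization leaves the exact nonlinear entropy balance intact in the far field, so the perturbation need not be integrable. Smoothing makes the singular limit from \eqref{eq:NSP} to KdVB harmless. The reduction of weak shocks to a scalar model has a spectral counterpart in \cite{FS,PZ}, and our exponential weights are in the spirit of \cite{PW}.

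The construction of $\Omega$ requires the spectral stability of $\varphi_\nu$ for every $\nu$. The results quoted above do not cover this range, so we include a proof. It combines the fluxes of three quadratic conservation laws of the linearized KdV equation, with slowly varying weights. The use of higher conserved quantities in KdV stability problems goes back to \cite{MS}; see \cite{ND} for periodic waves.

Section \ref{sec:ex} proves Theorem \ref{thm:ex}, and Section \ref{sec:st} proves Theorem \ref{thm:st}. Appendix \ref{app:corr} constructs the corrector, and Appendix \ref{app:imag} excludes imaginary eigenvalues. Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$, and a prime is a spatial derivative.

\section{Existence of weak shock profiles}\label{sec:ex}

\subsection{Scaling and conservative structure}
From now on we use $\delta x/\mu$ and $\delta t/\mu$ as independent variables. This replaces $\mu$ by $\delta$ and $\lambda_D^2$ by $\delta\nu$. Set $E=\Phi'/v$ and $n=ve^{-\Phi}$, so that the Poisson equation reads $\delta\nu E'=1-n$. As in \cite{DL}, define the total pressure
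\begin{equation}\label{eq:P}
P=\frac Tv+e^{-\Phi}-\frac{\delta\nu}2E^2=\frac{c^2}{v}-\delta\nu\Big(\frac{E'}{v}+\frac{E^2}{2}\Big).
\end{equation}
The Poisson equation gives $P'=(T/v)'-E$. Hence \eqref{eq:NSP} becomes
\begin{equation}\label{eq:cons}
v_t=u',\qquad u_t+P'=\delta(u'/v)',\qquad \delta\nu E'=1-n .
\end{equation}

\subsection{Reduction to a scalar equation}
A traveling wave has $u=-\sigma(v-1)$ and $\sigma^2(v-1)+P-c^2+\delta\sigma v'/v=0$. With $v=1+\delta V$ and $\Phi=\delta\Psi$, the profile equations are
\begin{align}
&\sigma V'+\sigma^2V(V-1)=\nu(\Psi'/v)'+\frac{\delta\nu}{2v}\Psi'^2,\label{eq:p1}\\
&\delta\nu(\Psi'/v)'=\Psi-V+\delta N,\qquad N=V\Psi-v\,\frac{e^{-\delta\Psi}-1+\delta\Psi}{\delta^2}.\label{eq:p2}
\end{align}
We treat the long-wave limit by Fourier multipliers, as in \cite{FP}. Choose $b_1>0$ smaller than the moduli of the real parts of all eigenvalues of \eqref{eq:front} at $\varphi=\pm1$, for $0\le\nu\le R$. Let
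\[
H^k_w=\{f:\cosh(b_1\xi)f\in H^k\},\qquad \mathcal X=\{f:f'\in H^5_w\}.
\]
With the norm $|f(0)|+\|f'\|_{H_w^5}$, the space $\mathcal X$ is a Banach algebra.

Let $K=(1-\delta\nu\partial^2)^{-1}$. For small $\delta$, the operators $K$, $\sqrt{\delta\nu}\,K\partial$ and $\delta\nu K\partial^2$ are uniformly bounded on $H^k_w$, and $K$ is uniformly bounded on $\mathcal X$. Equation \eqref{eq:p2} is equivalent to
\[
\Psi=KV-\delta K\big[N+\delta\nu(V\Psi'/v)'\big].
\]
For $V$ in a bounded subset of $\mathcal X$ and $\delta$ small, the contraction principle gives a solution $\Psi=KV+O(\delta)$ in $\mathcal X$, Lipschitz in $V$. Substituting it in \eqref{eq:p1}, we obtain
\begin{equation}\label{eq:scalar}
\sigma V'-\nu KV''+\sigma^2V(V-1)=\mathcal N(V),
\end{equation}
where
\[
\mathcal N(V)=-\delta\nu K\partial\big(N'+V\Psi'/v\big)+\frac{\delta\nu}{2v}\Psi'^2 .
\]
On bounded sets, the map $\mathcal N:\mathcal X\to H^5_w$ and its Lipschitz constant are $O(\sqrt\delta)$. At $\delta=0$, equation \eqref{eq:scalar} is \eqref{eq:front} for $\varphi=2V-1$.

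\subsection{Proof of Theorem \ref{thm:ex}}
Let $M=1+\sigma\partial-\nu K\partial^2$. Its symbol at $z=ik+\theta$, $|\theta|\le b_1$, is $1+\sigma z+q$, where $q=-\nu z^2/(1-\delta\nu z^2)$. For small $\delta$ we have $\re q\ge-2Rb_1^2$ and $|\im q|\le4Rb_1|k|$. After decreasing $b_1$, the symbol has modulus at least $(1+|k|)/C$. Thus $M^{-1}:H^5_w\to H^6_w$ is uniformly bounded. The inverse symbols converge locally uniformly and are uniformly small for large $k$. Therefore $M^{-1}$ is norm continuous in $(\delta,\nu)$ as an operator on $H^6_w$, including at $\delta=0$ and at $\nu=0$.

Fix $\nu_0\in[0,R]$ and write $V=V_0+W$. Then \eqref{eq:scalar} becomes
\begin{equation}\label{eq:fix}
W+M^{-1}\big[(\sigma^2\varphi_{\nu_0}-1)W+\sigma^2W^2+f_{\delta,\nu}-\mathcal N(V_0+W)\big]=0 .
\end{equation}
Here $f_{\delta,\nu}$ is the left side of \eqref{eq:scalar} at $V_0$, and it tends to zero in $H^6_w$ as $(\delta,\nu)\to(0,\nu_0)$.

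At $(0,\nu_0)$ the linear part of \eqref{eq:fix} is $M^{-1}(c\partial-\nu_0\partial^2+c^2\varphi_{\nu_0})$. The differential operator has an exponential dichotomy at $+\infty$, with a one-dimensional decaying subspace. At $-\infty$ all its homogeneous solutions decay faster than $e^{b_1\xi}$. So the linear part maps $H^6_w$ onto itself, with kernel $\R\varphi_{\nu_0}'$. On $\{\int W\varphi_{\nu_0}'=0\}$ it is an isomorphism. The contraction principle gives a unique small solution $W$ in this subspace for $(\delta,\nu)$ near $(0,\nu_0)$.

If $(\delta,\nu)\to(0,\nu_1)$ within this neighborhood, the contractions converge uniformly, and so do their fixed points. The limit solves \eqref{eq:front} with $\nu=\nu_1$, hence corresponds to a translate of $\varphi_{\nu_1}$. Covering $[0,R]$ by finitely many such neighborhoods yields the profiles and \eqref{eq:conv}. They are smooth because they solve a smooth system of ordinary differential equations. \qed

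\section{Asymptotic stability of the shock profile}\label{sec:st}

By compactness of $[0,R]$, it suffices to prove Theorem \ref{thm:st} for $(\delta,\nu)$ near $(0,\nu_0)$, where $\nu_0\in[0,R]$ is fixed. Write $\varphi=\varphi_{\nu_0}$. Constants $C$ may depend on $T$ and $\nu_0$, but not on $\delta,\nu$ or the solution. The symbol $o(1)$ denotes a quantity that tends to zero as $(\delta,\nu)\to(0,\nu_0)$, uniformly in the solution and in time.

\subsection{The corrector and the shift}
The linearized KdVB operator is
\[
Lf=c(\varphi f)'+f''-\frac{\nu_0}{c}f''' .
\]
For $0<b\le b_1/4$ set
\[
\varpi=\cosh^{-1/4}(b\xi),\qquad \|f\|_*=\|\varpi f\|_{H^{-4}},\qquad
\tn f^2=\|f'\|^2+\|\varpi f\|^2 .
\]
Then $\|\partial^jf\|_*\le C\|\varpi f\|$ for $j\le4$. The next proposition is proved in Appendix \ref{app:corr}.

\begin{proposition}\label{prop:corr}
There are $b\in(0,b_1/4]$, $c_0\in(0,1)$, a symmetric bilinear form $\Omega$, and a functional $\ell(f)=\int\theta_1f$ with $\theta_1$ smooth and exponentially decaying, such that for $f,g\in H^1$
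\begin{gather}
|\Omega(f,g)|\le C\|f\|_*\|g\|_*,\qquad |\ell(f)|\le C\|f\|_*,\qquad
\Omega(f,f)\ge-(1-c_0)\|f\|^2,\label{eq:c1}\\
\Gamma(f):=2\Omega\big(f,Lf-\ell(f)\varphi'\big)+c\int\varphi'f^2-2\ell(f)\int\varphi'f
\le2\|f'\|^2-c_0\tn f^2 .\label{eq:c2}
\end{gather}
\end{proposition}

Note that $\Gamma(f)-2\|f'\|^2$ is the derivative of $\|f\|^2+\Omega(f,f)$ along $f_t=Lf-\ell(f)\varphi'$.

We work in the variable $\xi=x-\sigma t-X(t)$. A bar denotes the profile, and a tilde the difference between the solution and the profile. The time derivative at fixed $x$ is $D_t=\partial_t-(\sigma+\dot X)\partial_\xi$. By \eqref{eq:cons},
\begin{equation}\label{eq:pert}
D_t\tv=\tu'+\dot X\bar v',\qquad
D_t\tu=-\tP'+\delta\Big(\frac{u'}{v}-\frac{\bar u'}{\bar v}\Big)'+\dot X\bar u' .
\end{equation}
Introduce
\[
r=\frac{\tu-c\tv}{2},\qquad l=\frac{\tu+c\tv}{2},\qquad \cD=\tn\tv^2+\tn\tu^2 .
\]
The shift is defined by
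\begin{equation}\label{eq:shift}
\dot X=\ell(r)/c,\qquad X(0)=0 .
\end{equation}
For a given solution the right side is Lipschitz in $X$, so $X$ is well defined. Also $|\dot X|\le C\min(\|\varpi r\|,\|r\|_{L^\infty})$.

\subsection{Statement of the a priori estimate}
We use the standard local theory for \eqref{eq:NSP}, as in \cite{KKS}. Small $H^2$ perturbations of a profile have a unique strong solution, which continues as long as the perturbation stays small in $H^2$. It satisfies $\|\tf\|_{H^3}\le C_*\|\tv\|_{H^2}$. Here and below, $C_*$ and $c_*$ may depend on $\delta$ and $\nu$.

\begin{proposition}\label{prop:apriori}
For $(\delta,\nu)$ close to $(0,\nu_0)$ there is $\varepsilon_1>0$ with the following property. If $\|(\tv,\tu)\|_{H^2}\le\varepsilon_1$ on $[0,t]$, then
\[
\|(\tv,\tu)(t)\|_{H^2}^2+\int_0^t\big(\cD+\|\tv''\|^2+\|\tu''\|_{H^1}^2\big)\le C_*\|(\tv,\tu)(0)\|^2_{H^2}.
\]
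\end{proposition}

We choose $\varepsilon_1$ so small that $\tv,\tu,\tf$, their first derivatives, and $\tE$ are bounded by $\delta^2$. Then $|\dot X|\le C\delta^2$. By \eqref{eq:conv}, the functions $v-1,\Phi,E,n-1$ are $O(\delta)$. The derivatives of the profile up to order four are bounded by $C\delta\varpi^2$, and
\begin{equation}\label{eq:lead}
|\bar v'-\delta\varphi'/2|+|\bar\Phi'-\delta\varphi'/2|\le o(1)\,\delta\varpi^2 .
\end{equation}
Finally put $z=\log(v/\bar v)$, so that $z'=(1+O(\delta))\tv'+O(\delta)\varpi^2\tv$.

\subsection{Poisson estimates}

\begin{lemma}\label{lem:poisson}
Under the hypotheses of Proposition \ref{prop:apriori},
\begin{gather}
\int\tv\tf=\|\tf\|^2+\delta\nu\|\tf'\|^2+O(\delta)\|\tv\|^2,\qquad
\|\tf\|^2+\delta\nu\|\tf'\|^2\le(1+C\delta)\|\tv\|^2,\label{eq:e1}\\
\|\tf-\tv\|_*\le C\sqrt\delta\,\|\tv\|,\label{eq:e1b}\\
\|\tE\|^2+\delta\nu\|\tE'\|^2\le2\int\tE z'+C\delta^2\cD\le C\cD,\label{eq:e2}\\
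\|\varpi(\tf-\tv)\|^2+\|\tE-\tf'\|^2\le C\delta\cD,\qquad \tn\tf^2+\|D_t\tf\|^2\le C\cD,\label{eq:e3}\\
\big\|\varpi\big(\tP+c^2\tv-2c^2\delta V\tv+\delta\nu\tE'\big)\big\|\le C\delta^{3/2}\cD^{1/2}.\label{eq:e4}
\end{gather}
\end{lemma}

\begin{proof}
Subtracting the Poisson equations gives
\begin{equation}\label{eq:pd}
\delta\nu\tE'=-\tilde n=\tf-\tv+O(\delta)(|\tv|+|\tf|),\qquad \tf'=v\tE+\bar E\tv .
\end{equation}
Multiplying the first relation by $\tf$ yields \eqref{eq:e1}. Then \eqref{eq:e1b} follows from $\|\delta\nu\tE'\|_*\le C\delta\nu\|\tE\|\le C\sqrt\delta\|\tv\|$.

Next, $z=\tf+\log(n/\bar n)$ and $\log(n/\bar n)=-(1+O(\delta))\delta\nu\tE'$. Therefore
\[
\int\tE z'=\int(v\tE^2+\bar E\tv\tE)+\int(1+O(\delta))\delta\nu\tE'^2,
\]
which proves \eqref{eq:e2}. In particular $\|\delta\nu\tE'\|^2\le C\delta\cD$. With \eqref{eq:pd} this gives \eqref{eq:e3}, except for the time derivative. With the second form of \eqref{eq:P} and $1/(v\bar v)=1-2\delta V+O(\delta^2)$, it gives \eqref{eq:e4}.

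For $\Theta=D_t\tf$, apply $D_t$ to $\delta\nu\tE'=-\tilde n$. We obtain $n\Theta-\delta\nu(\Theta'/v)'=f_0+\delta\nu f_1'$, where
\begin{align*}
f_0&=e^{-\Phi}D_t\tv-(\sigma+\dot X)\big[\bar v'(e^{-\Phi}-e^{-\bar\Phi})-\bar\Phi'\tilde n\big],\\
f_1&=-\frac EvD_t\tv-(\sigma+\dot X)\Big[\bar\Phi''\Big(\frac1v-\frac1{\bar v}\Big)-\bar v'\Big(\frac Ev-\frac{\bar E}{\bar v}\Big)\Big].
\end{align*}
By \eqref{eq:pert} and the bounds already proved, $\|f_0\|^2+\|f_1\|^2\le C\cD$. Multiplication by $\Theta$ completes the proof.
\end{proof}

\subsection{Relative-entropy estimates}
For $Z=(v,\Phi,\Phi')$ let
\[
\cL(Z)=-T\log v-\Phi-ve^{-\Phi}-\frac{\delta\nu}{2v}\Phi'^2 .
\]
Then $\cL_v=-P$ and $\cL_{\Phi'}=-\delta\nu E$, and the Poisson equation is $\cL_\Phi=(\cL_{\Phi'})'$. For any function $f$ write $f(Z|\bar Z)=f(Z)-f(\bar Z)-\nabla f(\bar Z)\cdot\tilde Z$. The chain rule gives
\[
D_t\cL(Z|\bar Z)=\big(\nabla\cL(Z)-\nabla\cL(\bar Z)\big)\cdot D_t\tilde Z+(\nabla\cL)(Z|\bar Z)\cdot D_t\bar Z .
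\]
By \eqref{eq:pert}, this is the exact identity
\begin{equation}\label{eq:id}
D_t\cL(Z|\bar Z)=-\tP\tu'-\delta\nu(\tE D_t\tf)'+\mathcal R,\qquad
\mathcal R=-(\sigma+\dot X)\bar Z'\cdot(\nabla\cL)(Z|\bar Z)-\dot X\bar v'\tP .
\end{equation}
Taylor expansion shows that
\begin{equation}\label{eq:taylor}
\cL(Z|\bar Z)=\frac{c^2}2\tv^2-\frac12(\tv-\tf)^2-\frac{\delta\nu}2\tf'^2+O(\delta)\big(\tv^2+\tf^2+\delta\nu\tf'^2\big).
\end{equation}

Let $h=u-\delta(\log v)'$ be the effective velocity of Bresch and Desjardins \cite{BD}, so that $\tilde h=\tu-\delta z'$. Define
\[
\cH=\frac{\tu^2}2+\cL(Z|\bar Z),\qquad \cH_1=\frac{\tilde h^2}2+\cL(Z|\bar Z),\qquad
a(\xi)=1+\kappa\int_{-\infty}^\xi\varpi^2 .
\]
The constant $\kappa\in(0,1)$ will be chosen below, and the constants $C$ do not depend on it.

\begin{lemma}\label{lem:entropy}
Under the hypotheses of Proposition \ref{prop:apriori},
\begin{align}
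\frac d{dt}\int a\cH\le{}&\frac\delta2\Big[-2\|\tu'\|^2+c\int\varphi'r^2-2\ell(r)\int\varphi'r\Big]-2c\kappa\|\varpi l\|^2\notag\\
&+C\delta\|\varpi l\|\cD^{1/2}+(C\kappa+o(1))\delta\cD,\label{eq:H}\\
\frac d{dt}\int\cH_1\le{}&-\frac{T\delta}2\|\tv'\|^2+C\delta\big(\|\varpi\tu\|^2+\|\varpi l\|^2\big)+o(1)\delta\cD .\label{eq:H1}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:pert} and \eqref{eq:id},
\begin{align*}
\frac d{dt}\int a\cH={}&\kappa\int\varpi^2\big[\tu\tP-(\sigma+\dot X)\cH+\delta\nu\tE D_t\tf\big]
-\delta\int(a\tu)'\Big(\frac{u'}v-\frac{\bar u'}{\bar v}\Big)\\
&+\int a\big(\mathcal R+\dot X\bar u'\tu\big).
\end{align*}
In the first integral use \eqref{eq:e4} and \eqref{eq:taylor}, and integrate $\delta\nu\varpi^2\tu\tE'$ by parts. By Lemma \ref{lem:poisson}, and since $\sigma=c+O(\delta)$, this term equals
\[
\kappa\int\varpi^2\Big(-c^2\tu\tv-\frac c2\tu^2-\frac{c^3}2\tv^2\Big)+O(\kappa\delta)\cD
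=-2c\kappa\|\varpi l\|^2+O(\kappa\delta)\cD .
\]
The viscous term is at most $-\delta\|\tu'\|^2+C(\kappa+\delta)\delta\cD$.

In $\mathcal R$, the last summand of $\cL$ contributes $O(\delta^2)\cD$ after integration. The remaining part of $\cL$ has third derivative $-2c^2$ at $(v,\Phi)=(1,0)$ in the direction $(1,1)$. By \eqref{eq:lead}, \eqref{eq:e3} and \eqref{eq:e4},
\begin{equation}\label{eq:R}
\int\mathcal R=\frac\delta2\int\varphi'\big(c^3\tv^2+c^2\dot X\tv\big)+o(1)\delta\cD,\qquad \int|\mathcal R|\le C\delta\cD .
\end{equation}
Also $\dot X\int\bar u'\tu=-\frac{c\delta}2\dot X\int\varphi'\tu+o(1)\delta\cD$. Now \eqref{eq:H} follows from $|a-1|\le C\kappa$, $c\tv=l-r$ and \eqref{eq:shift}.

For \eqref{eq:H1}, equations \eqref{eq:cons} give
\begin{equation}\label{eq:h}
D_t\tilde h=-\tP'+\dot X\bar h',\qquad
-\tP'=\frac Tvz'+T\frac{\bar v'}{\bar v}\Big(\frac1v-\frac1{\bar v}\Big)+\tE .
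\end{equation}
Since $\tu'=\tilde h'+\delta z''$, identity \eqref{eq:id} yields
\[
\frac d{dt}\int\cH_1=\delta\int\tP'z'+\int\big(\mathcal R+\dot X\bar h'\tilde h\big).
\]
By \eqref{eq:h} and \eqref{eq:e2}, the first term is at most $-\frac{T\delta}2\|\tv'\|^2+C\delta^2\cD$. The second is bounded by \eqref{eq:R} and $|\dot X|\le C\|\varpi r\|$.
\end{proof}

\subsection{Leading order estimates}
The corrector sees only the KdVB part of the dynamics.

\begin{lemma}\label{lem:r}
Under the hypotheses of Proposition \ref{prop:apriori},
\[
r_t=\frac\delta2\big(Lr-\ell(r)\varphi'\big)+\delta e,\qquad
\|e\|_*\le C\|\varpi l\|+o(1)\cD^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:e3} and \eqref{eq:e4},
\[
-\tP'=c^2\tv'-2c^2\delta(V\tv)'+\delta\nu\tv'''
\]
up to an error of size $C\delta^{3/2}\cD^{1/2}$ in $\|\cdot\|_*$. Up to errors of the same size, the viscous term is $\delta\tu''$ and $\dot Xr'$ may be dropped. Hence \eqref{eq:pert} gives
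\[
2r_t=2(\sigma-c)r'-2c^2\delta(V\tv)'+\delta\nu\tv'''+\delta\tu''-(\sigma+c)\delta\dot XV'+O(\delta^{3/2}\cD^{1/2}).
\]
Insert $\sigma-c=-c\delta/2+O(\delta^2)$, $\tu=r+l$ and $c\tv=l-r$, and use \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:basic}
There are constants $\vartheta,\kappa>0$ such that, for $(\delta,\nu)$ close to $(0,\nu_0)$, the functional
\[
\mathcal E=\int a\cH+\Omega(r,r)+\vartheta\int\cH_1
\]
is equivalent to $\|\tv\|^2+\|\tu\|^2+\delta^2\|\tv'\|^2$ and satisfies $\dot{\mathcal E}\le-\delta\cD/C$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} and \eqref{eq:e1},
\[
\int\cL(Z|\bar Z)\ge\frac12\big(T\|\tv\|^2+\|\tf\|^2\big)-C\delta\|\tv\|^2,\qquad
\int|\cH|\le C\|(\tv,\tu)\|^2 .
\]
By \eqref{eq:e1b} we may replace $r$ by $(\tu-c\tf)/2$ in $\Omega(r,r)$, at the cost of $C\sqrt\delta\|(\tv,\tu)\|^2$. So \eqref{eq:c1} and \eqref{eq:e1} give
\[
\Omega(r,r)\ge-\frac{1-c_0}2\big(\|\tu\|^2+T\|\tv\|^2+\|\tf\|^2\big)-C\sqrt\delta\|(\tv,\tu)\|^2 .
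\]
The equivalence follows when $\kappa$ and $\delta$ are small.

Lemma \ref{lem:r} and \eqref{eq:H} show that
\begin{align*}
\frac d{dt}\Big(\int a\cH+\Omega(r,r)\Big)\le{}&\frac\delta2\big(\Gamma(r)-2\|\tu'\|^2\big)-2c\kappa\|\varpi l\|^2\\
&+C\delta\|\varpi l\|\cD^{1/2}+(C\kappa+o(1))\delta\cD .
\end{align*}
The form $\Gamma$ is bounded for the norm $\|\varpi\cdot\|$, and $r=\tu-l$. Thus $|\Gamma(r)-\Gamma(\tu)|\le C\|\varpi l\|\cD^{1/2}$. We apply \eqref{eq:c2} to $\tu$, use Young's inequality, and add $\vartheta$ times \eqref{eq:H1}. This gives
\begin{align*}
\dot{\mathcal E}\le{}&-\frac{c_0\delta}2\tn\tu^2-\frac{\vartheta T\delta}2\|\tv'\|^2-c\kappa\|\varpi l\|^2\\
&+C\vartheta\delta\big(\|\varpi\tu\|^2+\|\varpi l\|^2\big)+\Big(C\kappa+\frac{C\delta}\kappa+o(1)\Big)\delta\cD .
\end{align*}
Finally, $\cD\le C(\tn\tu^2+\|\tv'\|^2+\|\varpi l\|^2)$. Choose first $\vartheta$ small, then $\kappa$ small, and then $(\delta,\nu)$ close to $(0,\nu_0)$.
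\end{proof}

\subsection{Derivative estimates and closure}
From now on $\delta$ and $\nu>0$ are fixed, so \eqref{eq:e2} gives $\|\tE\|_{H^1}^2\le C_*\cD$.

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By \eqref{eq:pert} and \eqref{eq:h}, $D_t\tu=\delta(\tu'/v)'+R_1$ with
\[
\|R_1\|^2\le C_*\cD,\qquad \|R_1'\|^2\le C_*(\cD+\|\tv''\|^2).
\]
Multiply this equation by $-\tu''$, and its derivative by $-\tu'''$. Since $v'$ and $\tu'$ are bounded,
\begin{align*}
\frac d{dt}\|\tu'\|^2+c_*\|\tu''\|^2&\le C_*\cD,\\
\frac d{dt}\|\tu''\|^2+c_*\|\tu'''\|^2&\le C_*\big(\cD+\|\tu''\|^2+\|\tv''\|^2\big).
\end{align*}
Differentiating \eqref{eq:h} and using $\delta z''=\tu'-\tilde h'$, we find
\[
D_t\tilde h'=-\frac T{\delta v}\tilde h'+R_2,\qquad \|R_2\|^2\le C_*\cD .
\]
Hence $\frac d{dt}\|\tilde h'\|^2+c_*\|\tilde h'\|^2\le C_*\cD$. Moreover, $\|\tv''\|^2\le C_*(\|\tilde h'\|^2+\cD)$. Lemma \ref{lem:basic} bounds $\mathcal E(t)+\int_0^t\cD$ by the initial data. Integrating the estimates for $\tu'$, $\tilde h'$ and $\tu''$, in this order, proves the proposition.
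\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}]
Proposition \ref{prop:apriori} and the local theory give global existence and the uniform bound, by continuation. The function $\|(\tv',\tu')\|^2$ is integrable in time, and its derivative is bounded above by the integrable function $C_*(\cD+\|\tu''\|^2)$. So it tends to zero, and by interpolation $\|(\tv,\tu)\|_{L^\infty}\to0$. It follows that $\dot X\to0$ and $\cD\to0$. Then \eqref{eq:e1} and \eqref{eq:e3} give $\|\tf\|_{L^\infty}\to0$. Undoing the scaling completes the proof.
\end{proof}

\appendix

\section{Construction of the corrector}\label{app:corr}

Let $\omega=\cosh(b\xi)$, where $b>0$ is small, and let $\hat\nu=\nu_0/c$. Then $|\varphi'|\le C\omega^{-4}$ and $\varphi\omega'/\omega\ge b-C\omega^{-2}$. For a smooth weight $\rho$, integration by parts gives
\begin{equation}\label{eq:garding}
2\int\rho fLf=-\int(2\rho+3\hat\nu\rho')f'^2+\int\big(c\rho\varphi'-c\rho'\varphi+\rho''+\hat\nu\rho'''\big)f^2 .
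\end{equation}

\subsection{Exponential stability in a weighted space}
Let $\mathcal Y$ be the space with norm $\|\omega^{1/4}F\|$, and let $S_0F=LF-\varphi'\int F$.

\begin{lemma}\label{lem:semigroup}
For small $b$, the operator $S_0$ generates an exponentially decaying semigroup on $\mathcal Y$, and
\[
\mathcal B(F,F):=\int_0^\infty\|e^{tS_0}F\|_{\mathcal Y}^2\,dt\le C\|\omega^{1/4}F\|_{H^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
After conjugation by $\omega^{1/4}$, the operator $L$ becomes $-\hat\nu\partial^3+(1+O(b))\partial^2$ plus lower order terms. It therefore generates a smoothing $C_0$ semigroup. By \eqref{eq:garding} with $\rho=\omega^{1/2}$,
\begin{equation}\label{eq:g2}
2\langle F,LF\rangle_{\mathcal Y}\le-\|F'\|_{\mathcal Y}^2-\frac{cb}4\|F\|_{\mathcal Y}^2+C\|\omega^{-1}F\|_{\mathcal Y}^2 .
\end{equation}
Thus $L-C\omega^{-2}$ generates an exponentially decaying semigroup. By Duhamel's formula and smoothing, it differs from $e^{tS_0}$ by a compact operator. So $e^{tS_0}$ is quasi-compact. By \cite[Theorem V.3.7]{EN}, the spectrum of $S_0$ in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially if there are none.

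Let $S_0F=\lambda F$ with $\re\lambda\ge0$. Integration gives $(\lambda+2)\int F=0$. Hence $w=\int_{-\infty}^\xi F$ decays exponentially at both ends, together with its derivatives, and
\begin{equation}\label{eq:w}
\lambda w=c\varphi w'+w''-\hat\nu w''' .
\end{equation}
If $\nu_0\le1/4$, then $\varphi'\ge0$. The identity $\re\lambda\|w\|^2+\|w'\|^2+\frac c2\int\varphi'|w|^2=0$ then gives $w=0$.

Let $\nu_0>1/4$. If $\lambda=0$, then $w'$ is a solution of the linearization of \eqref{eq:front} that decays at the saddle $+\infty$. So it is a multiple of $\varphi'$, and $\int w'=0$ forces $w=0$. If $\lambda\in i\R\setminus\{0\}$, put $s=-c\xi/\sqrt{\nu_0}$ and replace $\varphi$ by $-\varphi$. Then \eqref{eq:w} becomes \eqref{eq:ev} below with $\beta=\nu_0^{-1/2}$, and $w=0$ by Proposition \ref{prop:imag}.

Now let the dispersion parameter vary in $[1/4,\nu_0]$. The fronts depend continuously on it, and the operators have a common domain. By \eqref{eq:g2}, an eigenfunction with $\re\lambda\ge0$ satisfies $\|G\|_{H^1}\le C\|G\|$, where $G=\omega^{1/4}F$. The equation gives $|\lambda|\|G\|_{H^{-2}}\le C\|G\|_{H^1}$, so $|\lambda|\le C$ by interpolation. No eigenvalue meets the imaginary axis. The Riesz projection over a large half-disc therefore has constant rank, and this rank is zero at $1/4$. This proves the exponential decay.

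Finally, the energy estimate in $H^{-1}$ for the conjugated operator bounds $\int_0^1\|e^{tS_0}F\|^2_{\mathcal Y}dt$ by $C\|\omega^{1/4}F\|^2_{H^{-1}}$. With the exponential decay, this gives the bound on $\mathcal B$.
\end{proof}

\subsection{Localization}
For small $\eta>0$ set
\[
\theta=\frac1{1+\eta\omega},\qquad \fa=1-\theta,\qquad
\ell_0(f)=\int\theta f,\qquad Sf=Lf-\ell_0(f)\varphi',\qquad F=\theta f .
\]
Until $\eta$ is fixed, constants do not depend on it. We have $\fa\le\eta\omega$, $\fa'=\fa\theta\omega'/\omega$ and $|\fa''|+|\fa'''|\le Cb^2\fa\theta$. Also
\[
\int\omega^{-1}f^2\le2\|F\|_{\mathcal Y}^2+2\eta\int\fa\theta f^2,\qquad |\ell_0(f)|\le C\|F\|_{\mathcal Y}.
\]
So \eqref{eq:garding} with $\rho=\fa$ gives, for small $b$ and then small $\eta$,
\begin{equation}\label{eq:far}
2\int\fa fSf\le-\int\fa f'^2-\frac{cb}4\int\fa\theta f^2+C_1\eta\|F\|^2_{\mathcal Y}.
\end{equation}

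Next, $\theta Sf=S_0F+G$, where $G=[\theta,L]f+\ell_0(f)\fa\varphi'$. The derivatives of $\theta$ are $O(\fa\theta)$, and $\omega^{1/2}\fa\theta\le\eta^{-1/2}$. Therefore
\[
\|\omega^{1/4}G\|_{H^{-1}}^2\le C\eta^{-1/2}\int\fa\theta(f^2+f'^2)+C\eta^2\|F\|_{\mathcal Y}^2 .
\]
Since $2\mathcal B(F,S_0F)=-\|F\|_{\mathcal Y}^2$, Lemma \ref{lem:semigroup} yields
\begin{equation}\label{eq:near}
2\mathcal B(F,\theta Sf)\le-\frac12\|F\|_{\mathcal Y}^2+C\eta^{-1/2}\int\fa\theta(f^2+f'^2).
\end{equation}
Add $2C_1\eta$ times \eqref{eq:near} to \eqref{eq:far}, and fix $\eta$ small. Define
\[
\Omega_0(f,g)=-\int\theta fg+2C_1\eta\,\mathcal B(\theta f,\theta g).
\]
We have $\fa\ge\eta/2$ and $|f(\xi)-f(\xi_1)|\le|\xi-\xi_1|^{1/2}\|f'\|$. So for some $c_1\in(0,1)$,
\begin{equation}\label{eq:O0}
2\Omega_0(f,Sf)+c\int\varphi'f^2-2\ell_0(f)\int\varphi'f\le2\|f'\|^2-c_1\tn f^2 .
\end{equation}
Moreover, $|\Omega_0(f,g)|\le C\|\varpi f\|\|\varpi g\|$ and $\Omega_0(f,f)\ge-\|f\|^2/(1+\eta)$.

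\subsection{Smoothing and proof of Proposition \ref{prop:corr}}
Let $J$ be convolution with a smooth probability density supported in $[-\epsilon,\epsilon]$. Put $\Omega(f,g)=\Omega_0(Jf,Jg)$ and $\ell(f)=\ell_0(Jf)$. Then \eqref{eq:c1} holds, because $\|Jf\|\le\|f\|$ and $\|\varpi Jf\|\le C_\epsilon\|f\|_*$. Furthermore,
\[
J\big(Lf-\ell(f)\varphi'\big)-SJf=c[J,\varphi']f+c[J,\varphi]f'+\ell(f)(\varphi'-J\varphi').
\]
The right side and $f-Jf$ both have $L^2$ norm at most $C\epsilon\tn f$. Applying \eqref{eq:O0} to $Jf$, and using $\|Jf'\|\le\|f'\|$, we obtain
\[
\Gamma(f)\le2\|f'\|^2-(c_1-C\epsilon)\tn f^2 .
\]
Fixing $\epsilon$ small proves \eqref{eq:c2}. \qed

\section{Absence of imaginary eigenvalues}\label{app:imag}

The notation of this appendix is independent of the rest of the paper. Let $0<\beta<2$, and let $\varphi(s)$ solve
\[
\varphi''+\beta\varphi'+\tfrac12(\varphi^2-1)=0,\qquad \varphi(\pm\infty)=\pm1 .
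\]

\begin{proposition}\label{prop:imag}
Let $\tau\in\R\setminus\{0\}$. If $w,w',w''$ tend to zero at $\pm\infty$ and
\begin{equation}\label{eq:ev}
w'''+\beta w''+\varphi w'=i\tau w,
\end{equation}
then $w=0$.
\end{proposition}

We assume that $w\neq0$ and, by conjugation, that $\tau>0$. We shall construct a nonconstant nondecreasing function that vanishes at both ends, which is a contradiction.

\subsection{Bounds for the profile}
Put
\begin{gather*}
\psi=\varphi-1,\qquad y=-\psi,\qquad p=\psi+2,\qquad q=\psi'+\beta\psi,\\
F=\psi+\frac{\psi^2}2,\qquad \Pi=\frac{\psi^2}2+\frac{\psi^3}6,\qquad
\varepsilon=\frac{\psi'^2}2+\Pi,\qquad H=\frac{q^2}2+\Pi .
\end{gather*}
Then $q'=-F$, $\varepsilon'=-\beta\psi'^2$ and $H'=-\beta\psi F\le0$. The energy $\varepsilon$ decreases from $2/3$ to $0$. Hence $-2<\psi<1$ and
\[
\psi'^2\le u_*^2:=\frac43-2\Pi=\frac{p^2(1-\psi)}3 .
\]
Since $\beta<2$, the function $\psi$ changes sign infinitely often. Let $s_0$ be its first zero, so that $\psi'>0$ on $(-\infty,s_0]$. Let $\zeta=p'/p$. At $-\infty$ it tends to the positive root $\kappa_+$ of $\kappa^2+\beta\kappa=1$. Finally, let $V=\sqrt{4/3+\beta^2}-\beta$, so that $V^2=4/3-2\beta V$.

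\begin{lemma}\label{lem:profile}
\textup{(a)} On $(-\infty,s_0]$, $\zeta$ decreases and $y/2\le\zeta^2+\beta\zeta\le1-p/3$. On $[s_0,\infty)$, $2H\le V^2$.

\textup{(b)} If $s\ge s_0$ and $\psi(s)<0$, then $\Pi\le\frac{2}{3(1+2\pi\beta)}$.

\textup{(c)} If $\beta\le1/6$, then $\beta\int_{s_0}^\infty y_+^4\,ds\le8/5$.
\end{lemma}

\begin{proof}
We have $\zeta'=y/2-\beta\zeta-\zeta^2$ and $(e^{\beta s}p^2\zeta')'=-e^{\beta s}p^2p'/2$. Thus $0<-\zeta'\le p/6$ on $(-\infty,s_0]$. At $s_0$ this gives $\psi'=2\zeta\le V$, and (a) follows.

Let $-y_k$, $k\ge1$, be the successive local minima of $\psi$. Let $\varepsilon_k=\Pi(-y_k)$ be the energies there, and put $\varepsilon_0=2/3$. Between consecutive minima, $\varepsilon\ge\varepsilon_k$. So $\varepsilon_{k-1}-\varepsilon_k=\beta\int|\psi'||d\psi|$ is at least $\beta$ times the area enclosed by the closed level curve $\{\varepsilon=\varepsilon_k\}$. If $2\Pi(\psi_1)=2\Pi(-y)=x^2$ with $\psi_1,x>0$ and $0<y<2$, then $y\ge\psi_1$, $y\ge x(1+y/6)$ and $\psi_1\ge x(1-\psi_1/6)$. Hence $y+\psi_1\ge2x$, and the area is at least $2\pi\varepsilon_k$. Therefore
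\begin{equation}\label{eq:drop}
\varepsilon_{k-1}-\varepsilon_k\ge2\pi\beta\varepsilon_k ,
\end{equation}
which proves (b).

For (c), let $u_k=\sqrt{2(\varepsilon_k-\Pi)}$ on $[-y_k,0]$. Factoring the cubic shows that $u_k\ge(y_k-y)/\sqrt3$. On the descent to the $k$th minimum, $|\psi'|\ge u_k$. On the following ascent, $\psi'\le u_k$, and so
\[
\frac{dq}{d\psi}=\frac{|F|}{\psi'}\ge\frac{|F|}{u_k}=\frac{du_k}{d\psi}.
\]
This gives $\psi'\ge u_k-\beta(y_k-y)\ge(1-\sqrt3\beta)u_k$. The $k$th negative excursion thus contributes at most $1.203\,I(\varepsilon_k)$ to $\int y_+^4ds$, where $I(\varepsilon_k)=2\int_0^{y_k}y^4dy/u_k$.

Let $x=y\sqrt{1-y/3}$. Both $y/x$ and $dy/dx$ increase. The substitution $x=\sqrt{2\varepsilon}\sin\vartheta$ then shows that $I(\varepsilon)/\varepsilon$ increases. By \eqref{eq:drop} and Fubini's theorem,
\[
\beta\sum_kI(\varepsilon_k)\le\int_0^{2/3}\frac{I(\varepsilon)}{2\pi\varepsilon}d\varepsilon
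=\frac2\pi\int_0^2\frac{y^3}{\sqrt{1-y/3}}\arccos\frac{\sqrt3x}2\,dy .
\]
The arccosine vanishes at $y=2$, and its derivative in $y$ has modulus at most $\sqrt3/2$. Also $(1-y/3)^{-1/2}\le1+(\sqrt3-1)y/2$. So the last expression is at most
\[
\frac{\sqrt3}\pi\Big(\frac85+\frac{16}{15}(\sqrt3-1)\Big)<1.313 .
\]
Since $1.203\cdot1.313<1.6$, (c) follows.
\end{proof}

\subsection{The eigenfunction at the two ends}
Write $a\cdot b=\re(\bar ab)$, and set
\begin{gather*}
m=|w|^2,\qquad e=|w'|^2,\qquad Y=\frac{\varphi''w'-\varphi'w''}{i\tau},\\
n=w\cdot Y,\qquad j=\frac{\im(\overline{w'}w'')}{\tau},\qquad K=\frac m2-j .
\end{gather*}
From \eqref{eq:ev} and the profile equation,
\begin{equation}\label{eq:basic}
Y'=-\beta Y-\varphi'w,\qquad w'\cdot Y=-\varphi'j,\qquad K'=\beta\Big(\frac m2-K\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:K}
K(s)=\frac\beta2\int_{-\infty}^se^{-\beta(s-s')}m(s')\,ds'\ge0 .
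\end{equation}

\begin{lemma}\label{lem:ends}
The functions $w,w',w''$ are $O(e^{-\beta s/3})$ as $s\to+\infty$. On $(-\infty,s_0]$,
\[
m>0,\qquad w\cdot w'\ge\zeta m,\qquad n\le0,\qquad 0\le K\le m/2 .
\]
\end{lemma}

\begin{proof}
A root $\kappa=\kappa_1+i\kappa_2$ of $\kappa^3+\beta\kappa^2\pm\kappa=i\tau$ satisfies
\[
\kappa_1(\kappa_1^2+\beta\kappa_1\pm1)=(3\kappa_1+\beta)\kappa_2^2,\qquad \kappa_2\ne0 .
\]
With the plus sign there is no root with $-\beta/3\le\kappa_1\le0$. This gives the decay at $+\infty$. With the minus sign there is no imaginary root, and every root with $\kappa_1>0$ has $\kappa_1>\kappa_+$. There is exactly one such root, as one sees by moving $i\tau$ through the right half-plane to large positive values. The coefficients converge exponentially, so $w'/w\to\kappa$ and $w''/w\to\kappa^2$ at $-\infty$.

Let $w_1=w/p$, $w_2=w'/\zeta-w$ and $w_3=-e^{\beta s}Y$. Then
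\[
w_1'=\frac{p'}{p^2}w_2,\qquad w_2'=i\tau\frac{pe^{-\beta s}}{p'^2}w_3,\qquad w_3'=e^{\beta s}pp'w_1 .
\]
The quotients $Z_k=w_k'/w_k$ satisfy $Z_1Z_2Z_3=i\tau$ and $(\arg Z_k)'=\im Z_{k+1}-\im Z_k$, with indices modulo $3$. Their limits at $-\infty$ are $\kappa-\kappa_+$, $\kappa$ and $\kappa+\kappa_++\beta$. These have positive real parts and the same imaginary part. So near $-\infty$ the three arguments are positive, with sum $\pi/2$.

While this holds, each $|w_k|$ increases, and $(\arg Z_k)'\ge-|Z_k|\arg Z_k$. It therefore holds up to $s_0$. The inequalities $\re Z_1>0$ and $\re Z_3>0$ say that $w\cdot w'>\zeta m$ and $n<0$. Since $m$ increases, \eqref{eq:K} gives $K\le m/2$.
\end{proof}

\subsection{The case $1\le\beta<2$}
Let $a=\exp(\frac14\int_0^sp)$. By \eqref{eq:ev}, the function
\[
a\Big(w\cdot w''-\frac e2+\beta w\cdot w'+\frac\varphi2m\Big)-a'w\cdot w'+\frac{a''-\beta a'}2m
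\]
has derivative $(\beta a-\frac32a')e+\frac12(a''-\beta a'+\varphi a)'m$. This equals
\begin{equation}\label{eq:large}
a\Big(\beta-\frac{3p}8\Big)e+\frac a2\Big[\frac{2-\beta}2\Big(p'+\frac{p^2}8\Big)+\frac{3p}{16}\Big(p'+\frac{p^2}{12}\Big)\Big]m .
\end{equation}
The function vanishes at both ends, since $a=O(e^{s/2})$ at $+\infty$. It remains to show that $p<8/3$ and $p'>-p^2/12$.

At a local maximum of $\psi$, Lemma \ref{lem:profile}(a) gives $2\psi^2\le V^2<0.28$. So $\psi<0.375$, and $2\varepsilon<0.16$ after the first maximum. Suppose that the minimum of $\psi'$ is at most $-1/3$. At that point $F=\beta|\psi'|\ge1/3$, so $\psi>0.29$ and $2\varepsilon>0.19$, which is impossible. Hence $\psi'>-1/3$, which suffices where $\psi\ge0$. On a negative excursion after $s_0$ the function $q$ increases, so $\psi'=q+\beta y>y-1/3\ge-p^2/12$. Thus \eqref{eq:large} is nonnegative and not identically zero, a contradiction.

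\subsection{Flux identities for $\beta\le1$}
Let $\sD=\partial_s+\beta/2$, and define
\begin{align*}
A&=w\cdot w''-\frac e2+\frac\beta2w\cdot w'+\Big(\frac\varphi2-\frac{\beta^2}8\Big)m,\qquad
A_1=\psi A-\psi'w\cdot w'+\frac{\psi''}2m,\\
A_2&=\sD(w'\cdot w'')-\frac32|w''|^2+\Big(\frac\varphi2-\frac{\beta^2}8\Big)e .
\end{align*}
Equations \eqref{eq:ev} and \eqref{eq:basic} give
\begin{align*}
\sD A&=\frac\beta4e+\Big(\frac{\varphi'}2+\frac{\beta\varphi}4-\frac{\beta^3}{16}\Big)m,&
\sD A_1&=\psi\sD A-\frac32\psi'e+\Big(\frac{\beta F}4+\frac{\beta^2\psi'}8\Big)m,\\
\sD A_2&=\frac\beta4|w''|^2+\Big(-\frac{\varphi'}2+\frac{\beta\varphi}4-\frac{\beta^3}{16}\Big)e,&
\sD n&=-\frac\beta2n-\varphi'\Big(\frac32m-K\Big),\\
\sD|Y|^2&=-\frac{3\beta}2|Y|^2-2\varphi'n,&
\sD K&=\frac\beta2(m-K).
\end{align*}
Consider the combinations
\[
G=3A+n-\psi K,\qquad Q=-|Y|^2-2\psi n+\psi^2K-6A_1+18A_2 .
\]
All terms without a factor $\beta$ cancel in their derivatives. Precisely, $\sD G=\beta\mathcal G$ and $\sD Q=\beta\mathcal Q$, where
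\begin{align*}
\mathcal G&=\frac34e+\Big(\frac{3+\psi}4-\frac{3\beta^2}{16}\Big)m-\frac n2+\frac\psi2K,\\
\mathcal Q&=\frac92|w''|^2+\Big(\frac92+3\psi-\frac{9\beta^2}8\Big)e+\frac32|Y|^2+\psi n-\frac{\psi^2}2K\\
&\quad-\Big(3\psi+\frac74\psi^2+\frac34\beta\psi'-\frac38\beta^2\psi\Big)m .
\end{align*}
We also need $N=G-Q/2+9\sD(w'\cdot w'')$, that is,
\begin{align*}
N={}&\frac{27}2|w''|^2+\Big(\frac{9\beta^2}8-6\varphi\Big)e+3\varphi\,w\cdot w''+\Big(\frac32\beta\varphi-3\psi'\Big)w\cdot w'\\
&+\frac12|Y|^2+\varphi n-FK+\Big(\frac34(1+\varphi^2)-\frac32\beta\psi'-\frac38\beta^2\varphi\Big)m .
\end{align*}
Take bounded Lipschitz weights $g,\gamma,\alpha,b,f,\rho$ with $g'=\beta(h+b)$ and $\gamma'=-\beta b/2$, and set
\[
\Lambda=e^{\beta s/2}\Big\{gG+\gamma Q+\alpha K+\beta\big(9b\,w'\cdot w''+f\,w\cdot w'+\rho m\big)\Big\}.
\]
By Lemma \ref{lem:ends}, $\Lambda(\pm\infty)=0$. Moreover, $\Lambda'=\beta e^{\beta s/2}\mathcal T$ with
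\begin{align}
\mathcal T={}&g\mathcal G+\gamma\mathcal Q+hG+bN+9b'w'\cdot w''+\Big(\frac{\alpha'}\beta-\frac\alpha2\Big)K+\frac\alpha2m\notag\\
&+f(e+w\cdot w'')+\Big(f'+\frac\beta2f\Big)w\cdot w'+\Big(\rho'+\frac\beta2\rho\Big)m+2\rho\,w\cdot w' .\label{eq:T}
\end{align}
We choose the weights so that $\mathcal T\ge0$, with strict inequality before $s_0$. Put
\[
c_1=\frac1{2+3\beta^2/2},\qquad \lambda=\psi'+\frac32\beta\psi,\qquad\text{so that}\qquad
c_1\Big(\lambda'-\frac\beta2\lambda\Big)=-\frac\psi2-\frac{c_1}2\psi^2 .
\]
For $s\ge s_0$ take $\rho=0$ and the following weights.
\begin{itemize}
\item If $1/6\le\beta\le1$, take $g=6$, $\gamma=1$, $h=b=f=0$ and $\alpha=6c_1\beta\lambda-3H$.
\item If $\beta<1/6$, take $h=\psi F$, $b=y_+^4/2$, $f=\frac72\min(y_+,1)$, $B=\beta\int_s^\infty b$, and
\[
g=7-H-B,\qquad \gamma=1+\frac B2,\qquad \alpha=gc_1\beta\lambda-\frac94H-\frac65B .
\]
By Lemma \ref{lem:profile}, $H\le2/3$ and $B\le4/5$. So $11/2\le g\le7$ and $1\le\gamma\le7/5$.
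\end{itemize}
For $s\le s_0$, keep $g,\gamma,\alpha$ equal to their values at $s_0$, and take $h=b=f=0$ and $\rho=2y$. There $\alpha\ge-3/2$ in the first case, and $\alpha\ge-5/2$ in the second.

\subsection{Positivity before the first zero}
On $(-\infty,s_0]$, Lemma \ref{lem:profile}(a) gives $\zeta\ge\kappa_+y/2\ge0.3y$ and $\zeta+\beta/2\ge y/2$. So the terms of \eqref{eq:T} containing $\rho$ are at least $(\frac85y^2-2p\zeta)m$. The coefficient of $e$ is at least $3p$. We have $e\ge\zeta^2m$ and $3p\zeta^2-2p\zeta\ge-p/3$. Using the rest of Lemma \ref{lem:ends} and $\psi'\le\kappa_+p$, we find
\begin{align*}
\frac{\mathcal T}m\ge{}&g\Big(\frac34-\frac y2-\frac{3\beta^2}{16}\Big)+\gamma\Big(3y-2y^2-\frac34\beta\kappa_+p-\frac38\beta^2y\Big)\\
&+\frac{\min(\alpha,0)}2+\frac85y^2-\frac p3 .
\end{align*}
With $p=2-y$, the right side is concave in $y$. Since $\beta\kappa_+\le\min(\beta,0.62)$, in both cases it exceeds $1$ at $y=0$ and exceeds $0.27$ at $y=2$. Hence $\mathcal T>0$.

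\subsection{Positivity after the first zero, for $1/6\le\beta\le1$}
Here Lemma \ref{lem:profile} gives $q^2+\psi^2+\psi^3/3\le V^2\le1$. If $\psi<0$, it also gives $y^2\le2/(1+2\pi\beta)<1$. The coefficient of $e$ in $\mathcal T$ is therefore positive. The coefficient of $K$ is
\[
3\psi F+\frac32H-\frac{6c_1+1}2\psi^2\ge\frac74\psi^2(1+\psi)\ge0 .
\]
Minimizing over $Y$, we obtain $\mathcal T\ge\Delta m$, where
\[
\Delta=3-\frac\psi2-\frac{23}{12}\psi^2-\frac32H-\frac98\beta^2+\Big(3c_1-\frac34\Big)\beta q+\Big(\frac98+\frac32c_1\Big)\beta^2\psi ,
\]
and $2/7\le c_1\le1/2$.

Let $\psi\ge0$. Use $\psi^2\le V^2-q^2-\psi^3/3$, together with
\[
\frac{23}{36}\psi^3-\frac\psi2\ge-0.18,\qquad \frac{23}{12}q^2-\frac34\beta|q|\ge-0.075\beta^2 .
\]
This gives $\Delta\ge2.82-\frac83V^2-1.2\beta^2$. The right side is concave in $\beta$. It is positive at $\beta=1/6$, where $V=1$, and at $\beta=1$.

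Let $\psi<0$. At a local minimum $q=-\beta y$, so $(\beta^2+2/3)y^2\le V^2$. Hence $\beta y\le\frac45V$ throughout. Using $y\ge y^2$ and $\beta V<0.53$,
\[
\Delta\ge3-\frac{17}{12}y^2-\frac34V^2-\frac94\beta V-\frac98\beta^2
\ge1.6-\frac{17}{6(1+2\pi\beta)}-\frac98\beta^2 .
\]
The right side is again concave in $\beta$, and positive at $\beta=1/6$ and $\beta=1$.

\subsection{Positivity after the first zero, for $\beta<1/6$}
We have $|c_1\beta\lambda|\le1/9$, $(gc_1+\gamma)/2\le9/4$ and $bF\le0$. The coefficient of $K$ in \eqref{eq:T} is
\begin{align*}
&\frac94\Big(h+\frac H2\Big)+\frac65\Big(b+\frac B2\Big)-\frac{gc_1+\gamma}2\psi^2-h\psi-bF+c_1\beta\lambda(h+b)\\
&\qquad\ge\psi^2\Big(\frac{65+37\psi}{144}-\frac{\psi^2}2\Big)+\frac{49}{45}b\ge0 .
\end{align*}
We drop this term. We then minimize over $Y$, separately in $bN$ and in the other terms. The result is
\begin{align}
\mathcal T\ge{}&\Big(\frac92+\frac{27}2b\Big)|w''|^2+\mathsf Ee+W\,w\cdot w''+9b'\,w'\cdot w''\notag\\
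&+\Big(\frac\beta2W+f'-3b\psi'\Big)w\cdot w'+(D+M)m,\label{eq:T2}
\end{align}
where
\begin{align*}
W&=3h+3\varphi b+f,\\
\mathsf E&=\frac34g+\gamma\Big(\frac92+3\psi\Big)-\frac32h-6\varphi b+f+\frac98\beta^2(b-\gamma),\\
D&=\frac{3+\psi}4g-\gamma\Big(3\psi+\frac74\psi^2\Big)-\frac98H-\frac35B+\frac32h\varphi-\frac{(g/2-\gamma\psi-h)^2}{6\gamma}+\frac{3+\varphi^2}4b,\\
M&=\beta\psi'\Big(\frac{gc_1}2-\frac{3\gamma}4-\frac{3b}2\Big)+\beta^2\Big(-\frac{3g}{16}+\Big(\frac{3\gamma}8+\frac{3gc_1}4\Big)\psi-\frac38(h+b\varphi)\Big).
\end{align*}
Note that $0\le gc_1/2-3\gamma/4\le1$.

\medskip\noindent\textbf{1. The range $0\le\psi<1$.}
Here $b=f=0$, $h\le3\psi/2$, $\mathsf E>6$ and $M\ge-0.25$. Completing the squares in $w''$ and $w'$ gives $\mathcal T\ge(D-h^2/2-0.26)m$. The quotient in $D$ is at most $(g/2-\psi-h)^2/6$. The resulting lower bound for $D$ increases with $g$. Taking $g=11/2$, and $\gamma=7/5$ in the linear term, we obtain
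\[
D-\frac{h^2}2\ge1.63-1.91\psi-0.2\psi^2+1.2\psi^3\ge0.5 .
\]
The last step uses $\psi^3\ge\frac{27}{16}\psi-\frac{27}{32}$. So $\mathcal T\ge0$.

\medskip\noindent\textbf{2. Reduction for $0<y<2$.}
We have
\[
\frac\beta2|W||w||w'|\le\frac e5+\frac5{16}\beta^2W^2m .
\]
Set $\mathcal R=\frac5{16}\beta^2W^2-M$. Also,
\[
\mathsf E-\frac15\ge\hat E:=9-3y-\frac65(y-1)_+-\frac32h-6\varphi b+f .
\]
The other terms containing $w'$ are $-\psi'w'\cdot(18y^3w''+dw)$, where $d=3b+\frac72\mathbf 1_{y<1}$. Let $U=\frac92+\frac{27}4y^4$. For any $k\ge u_*^2/(4\hat E)$, it follows that
\[
\mathcal T\ge U|w''|^2+W\,w\cdot w''-k|18y^3w''+dw|^2+(D-\mathcal R)m .
\]
If $324y^6k<U$, then $\mathcal T\ge(D-\mathcal R-\mathcal C)m$, where
\[
\mathcal C=kd^2+\frac{(W-36y^3dk)^2}{4(U-324y^6k)} .
\]
As a function of $(H,B)$, the quantity $D$ decreases in $H$ and is concave in $B$. We evaluate it at $H=2/3$ and $B\in\{0,4/5\}$, and use $h\le16/27$. This gives $D\ge\min(L_0,L_1)+y^4(3+\varphi^2)/8$, with
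\begin{align*}
L_0&=2.32+0.36y-1.92y^2+(2.45-7y/6)h,\\
L_1&=2+1.89y-2.69y^2+(2.08-7y/6)h .
\end{align*}
Finally, $h+b\varphi$ is largest at $y=1$, where it equals $1/2$. Hence $W\le5$.

\medskip\noindent\textbf{3. The range $0<y<1$.}
From $h\ge y^2/2$ and $y^4\ge2y^2-1$ we get $D\ge1.6$. Since $0\le W\le5$,
\[
\mathcal R\le\frac1{3\sqrt3}+\frac1{36}\Big(\frac32+3.15+\frac{125}{16}\Big)<0.54 .
\]
Next, $\hat E\ge8$ and $u_*^2\le\frac23(2-y^2)$, so we may take $k=(2-y^2)/48$. Using $y^2(2-y^2)\le1$, we obtain $U-324y^6k\ge9/2$ and $kd^2\le25/48$. We also obtain
\[
0\le W-36y^3dk\le3.5y+3y^2-4.125y^3+0.13\le2.75 .
\]
The last step uses
\begin{equation}\label{eq:cube}
t^3\ge1.6t^2-0.64t\qquad(t\ge0).
\end{equation}
Hence $\mathcal C<0.95$, and $D-\mathcal R-\mathcal C>0$.

\medskip\noindent\textbf{4. The range $y=1+x$ with $0<x<1$.}
Here $\Pi\ge1/3$, so Lemma \ref{lem:profile}(b) gives $\beta\le u_*^2/(4\pi\Pi)\le u_*^2/4$. Also $u_*\le2-y$, $u_*^2\le2/3$ and $y^4(2-y)<2.63$. These imply $|\psi'|\max(1,3b/2)\le2$. Since $-\frac32y^4\le W\le5$, they also imply $\beta W^2\le25/6$. Therefore
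\[
\mathcal R\le\beta(2+1.3+1.31)\le\frac76u_*^2=\frac7{18}(2-3x+x^3).
\]
Expanding in $x$, we have
\begin{align*}
W&=5-7.5x^2-10.5x^3-6x^4-1.5x^5,\\
\hat E&\ge8.75-1.95x+12.75x^2+18.75x^3+12x^4,\\
D&\ge\min(D_0,D_1)+x^5/2+x^6/8,\\
D_0&=1.77-1.93x-0.77x^2+1.94x^3+1.7x^4,\\
D_1&=2.03-2.12x-1.36x^2+2.12x^3+1.7x^4 .
\end{align*}
In terms of $\hat k=324y^6k$,
\[
\mathcal C=\frac{\hat ky^2}{144}+\frac{(W-y\hat k/6)^2}{4(U-\hat k)},
\qquad\text{provided}\qquad
\frac{27y^4(1-x^2)^2(2+x)}{\hat E}\le\hat k<U .
\]

Let $x\le1/4$. Since $\hat E\ge8+4x-8x^2\ge4(1-x^2)^2(2+x)$, we may take $\hat k=27y^4/4$. Then
\[
\mathcal C=\frac{3y^6}{64}+\frac{(W-9y^5/8)^2}{18}\le0.047+0.53x+\frac{(3.875-5.625x)^2}{18}\le0.882-1.45x .
\]
As $D\ge1.77-2.13x$ in this range, $D-\mathcal R-\mathcal C\ge0.1$.

Let $x\ge1/4$. The polynomial
\[
4.008-13.805x+3.266x^2+16.379x^3+12x^4
\]
is convex on $[0,1]$, and its tangent at $x=0.4$ is positive there. This shows that $\hat E\ge2.371y^2(1+y)$. Since $y(1-x^2)=2h\le32/27$, we may take $\hat k=16$, and then $U-16>4.97$.

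Let $Z=8y/3-W$, which increases with $x$. If $Z\ge0$, then $Z\le x(U-16)/3$, because the difference is at least $7/3-5x+4.5x^2>0$. If $Z<0$, then $Z\ge-1.01$ and $x<0.4$. In both cases,
\[
\mathcal C=\frac{y^2}9+\frac{Z^2}{4(U-16)}\le\frac{y^2}9+\frac{xZ}{12}+0.09 .
\]
The terms in $x^5$ and $x^6$ now cancel. So $D-\mathcal R-\mathcal C$ is at least the smaller of
\begin{gather*}
0.79-0.80x-1.11x^2+0.92x^3+0.82x^4,\\
1.05-0.99x-1.70x^2+1.10x^3+0.82x^4 .
\end{gather*}
By \eqref{eq:cube} and $x^4\ge1.28x^2-0.41$, these are at least $0.45-1.39x+1.41x^2$ and $0.71-1.70x+1.10x^2$, respectively. Both quadratics have negative discriminant.

\medskip
Thus $\mathcal T\ge0$ almost everywhere, and $\mathcal T>0$ on $(-\infty,s_0)$. This contradicts $\Lambda(\pm\infty)=0$ and proves Proposition \ref{prop:imag}. \qed

\begin{thebibliography}{99}

\bibitem{BBHY} B. Barker, J. C. Bronski, V. M. Hur and Z. Yang, \emph{Asymptotic stability of sharp fronts: analysis and rigorous computation}, arXiv:2112.04700.

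\bibitem{BSX} X.-X. Bian, J. Shi and L. Xie, \emph{Asymptotic behavior of generic Riemann solutions to one-dimensional full compressible Navier--Stokes--Poisson equations}, arXiv:2611.06560.

\bibitem{BS} J. L. Bona and M. E. Schonbek, \emph{Travelling-wave solutions to the Korteweg--de Vries--Burgers equation}, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985).

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003).

\bibitem{CG} J. Canosa and J. Gazdag, \emph{The Korteweg--de Vries--Burgers equation}, J. Comput. Phys. 23 (1977).

\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen, \emph{Uniform stability of oscillatory shocks for KdV--Burgers equation}, arXiv:2602.22652.

\bibitem{DL} R.-J. Duan and R. Li, \emph{Shock profiles for the Navier--Stokes--Fourier--Poisson system under the Boltzmann relation}, arXiv:2609.36567.

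\bibitem{DLZ} R.-J. Duan, S. Liu and Z. Zhang, \emph{Ion-acoustic shock in a collisional plasma}, J. Differential Equations 269 (2020).

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{FS} H. Freist\"uhler and P. Szmolyan, \emph{Spectral stability of small shock waves}, Arch. Ration. Mech. Anal. 164 (2002).

\bibitem{FP} G. Friesecke and R. L. Pego, \emph{Solitary waves on FPU lattices I}, Nonlinearity 12 (1999).

\bibitem{GH} H. Grad and P. N. Hu, \emph{Unified shock profile in a plasma}, Phys. Fluids 10 (1967).

\bibitem{HZ} P. Howard and K. Zumbrun, \emph{Pointwise estimates and stability for dispersive-diffusive shock waves}, Arch. Ration. Mech. Anal. 155 (2000).

\bibitem{KKS} M.-J. Kang, B. Kwon and W. Shim, \emph{Long-time behavior towards shock profiles for the Navier--Stokes--Poisson system}, J. Differential Equations (2025).

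\bibitem{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021).

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, \emph{Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations}, Adv. Math. 419 (2023).

\bibitem{LY} Y. Li and Y. Yuan, \emph{Existence and stability of shock profiles for a one-dimensional full compressible Navier--Stokes--Poisson equations}, arXiv:2610.04257.

\bibitem{MS} J. H. Maddocks and R. L. Sachs, \emph{On the stability of KdV multi-solitons}, Comm. Pure Appl. Math. 46 (1993).

\bibitem{ND} M. Nivala and B. Deconinck, \emph{Periodic finite-genus solutions of the KdV equation are orbitally stable}, Phys. D 239 (2010).

\bibitem{Pego} R. L. Pego, \emph{Remarks on the stability of shock profiles for conservation laws with dissipation}, Trans. Amer. Math. Soc. 291 (1985).

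\bibitem{PSW} R. L. Pego, P. Smereka and M. I. Weinstein, \emph{Oscillatory instability of traveling waves for a KdV--Burgers equation}, Phys. D 67 (1993).

\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994).

\bibitem{PZ} R. Plaza and K. Zumbrun, \emph{An Evans function approach to spectral stability of small-amplitude shock profiles}, Discrete Contin. Dyn. Syst. 10 (2004).

\bibitem{Sag} R. Z. Sagdeev, \emph{Cooperative phenomena and shock waves in collisionless plasmas}, Rev. Plasma Phys. 4 (1966).

\bibitem{Shim1} W. Shim, \emph{Spectral stability of shock profiles for the Navier--Stokes--Poisson system}, arXiv:2601.20684.

\bibitem{Shim2} W. Shim, \emph{Asymptotic stability of composite waves of shock profile and rarefaction for the Navier--Stokes--Poisson system}.

\end{thebibliography}

\end{document}
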